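\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\DDD}{\mathfrak{d}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\xxx}{\mathcal{X}}
\newcommand{\yyy}{\mathcal{Y}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Cocont}{\mathsf{Cocont}}
\newcommand{\Hom}{\mathrm{Hom}}
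\newcommand{\LP}{\boxtimes_{\mathsf{LP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lra}{\longrightarrow}

\title{On null modules and the tensor product of Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lowen, Ramos Gonz\'alez and Shoikhet that the sheaves on a tensor product of linear sites depend only on the sheaf categories of the factors, and form their tensor product as locally presentable categories. The proof rests on two elementary facts. A nonzero null bimodule has a nonzero submodule which is null in one variable, and a tensor product of local isomorphisms is a local isomorphism. The same two facts show that LC functors are stable under tensor product. The ground ring and the sites are arbitrary.
\end{abstract}

\maketitle

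\section{Introduction}

By the Gabriel--Popescu theorem \cite{GP}, every Grothendieck category over a commutative ring $k$ is the category of sheaves on a $k$-linear site. In \cite{LRS}, Lowen, Ramos Gonz\'alez and Shoikhet use this to extend the tensor product of algebras to Grothendieck categories. Given $\ccc = \Sh(\AAA,\ttt_\AAA)$ and $\ddd = \Sh(\BBB,\ttt_\BBB)$, they construct a topology $\ttt_\AAA\boxtimes\ttt_\BBB$ on $\AAA\otimes\BBB$ and put
\begin{equation}\label{eqdef}
\ccc\boxtimes\ddd = \Sh(\AAA\otimes\BBB,\ttt_\AAA\boxtimes\ttt_\BBB).
\end{equation}
Their main theorem is that \eqref{eqdef} does not depend on the sites, and that it agrees with the tensor product of locally presentable $k$-linear categories \cite[Prop.~4.1, Thm.~5.4]{LRS}:
\begin{equation}\label{eqmain}
\ccc\boxtimes\ddd\simeq\ccc\LP\ddd.
\end{equation}
In particular, $\LP$ preserves Grothendieck categories. The purpose of this paper is to give a simpler proof of this theorem and of the two results on which it is built in \cite{LRS}. We prove the following, in this order:
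\begin{enumerate}
\item[(i)] A module over $\AAA\otimes\BBB$ is a sheaf if and only if it is a sheaf in each variable (Proposition \ref{propsheaf}).
\item[(ii)] The category \eqref{eqdef} has the universal property of $\ccc\LP\ddd$, and hence is independent of the sites (Theorem \ref{thmmain}, Corollary \ref{cormain}).
\item[(iii)] LC functors, the functors satisfying the hypotheses of the comparison lemma, are stable under tensor product (Proposition \ref{propLC}).
\end{enumerate}

Statement (i) is proved in \S\ref{parsites}. The obstacle is that sheafifying in one variable can destroy the sheaf property in the other. We get around it by never constructing the sheafification $F\to sF$ from the one-sided ones. If $F$ is a sheaf in each variable, then the kernel and cokernel of this map are null, and they are also separated in each variable. Such a module is zero (Corollary \ref{corzero}). This replaces the transfinite filtrations and $\mathrm{Ext}$-orthogonals of \cite[\S 2.2]{LRS}.

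In \S\ref{pargroth} we deduce (ii) formally from (i). This step follows Pitts' argument for toposes \cite{Pitts}, as suggested in \cite[\S 5.4]{LRS}, and it completes the proof of the main theorem. Beyond the basic facts on a single site recalled in \S\ref{parlin}, the only input is that a module category is a free cocompletion.

Statement (iii) is proved in \S\ref{parfun}. It is not needed for (ii), and as \cite[\S 5.4]{LRS} points out, it does not come for free with the universal property. Its hardest part is proved in \cite[Lem.~3.12]{LRS} by computing with relations in a tensor product of $k$-modules. We observe that this part is a case of Lemma \ref{lemtensor}, which is already used for (i) and only expresses that sheafification preserves colimits.

In \S\ref{parrel} we compare the argument with earlier proofs, notably that of L\'opez Franco \cite{LF} in the locally finitely presentable case, and we say which ingredients are classical. The applications in \cite{LRS} to $\Z$-algebras, schemes and Deligne's tensor product are not revisited.

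\section{Tensor product of linear sites}\label{parsites}

We fix a commutative ring $k$. All categories and functors are $k$-linear, $\otimes$ means $\otimes_k$, and the categories $\AAA,\BBB,\CCC,\DDD$ are small. After recalling the theory of a single site, we describe the null modules on a tensor product of sites, and then the sheaves.

\subsection{Linear sites}\label{parlin}
Let $\Mod(\AAA)$ be the category of functors $\AAA^{\mathrm{op}}\to\Mod(k)$, and put $h_A=\AAA(-,A)$. A \emph{sieve} on $A$ is a submodule of $h_A$. The \emph{annihilator} of $x\in M(A)$ is the kernel of the corresponding map $h_A\to M$. A class of modules is \emph{localizing} if it is closed under subquotients, extensions and coproducts.

A \emph{site} $(\AAA,\ttt)$ is a category with a linear topology, that is, a collection of sieves, called \emph{covers}, satisfying the identity, pullback and glueing axioms \cite[\S 2.2]{Lowenlin}. A sieve containing a cover is a cover. A module $F$ is
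\begin{itemize}
\item \emph{null} if the annihilator of every element is a cover;
\item \emph{separated} if the annihilator of a nonzero element is never a cover, or equivalently if $F$ has no nonzero null submodule;
\item a \emph{sheaf} if $\Hom(h_A,F)\to\Hom(R,F)$ is bijective for each cover $R\subseteq h_A$.
\end{itemize}
We use two standard facts \cite{Gabriel}, \cite{BQ}, \cite[\S 2]{Lowenlin}:
\begin{enumerate}
\item[(A)] Taking null modules is an order isomorphism from topologies on $\AAA$ to localizing subcategories of $\Mod(\AAA)$. A sieve $R\subseteq h_A$ is a cover if and only if $h_A/R$ is null.
\item[(B)] The sheaves form a Grothendieck category $\Sh(\AAA,\ttt)$. Its inclusion in $\Mod(\AAA)$ has an exact left adjoint $s$, and $sM=0$ if and only if $M$ is null.
\end{enumerate}
We write $s$ for sheafification on every site. A morphism $f$ is a \emph{local isomorphism} if its kernel and cokernel are null, that is, if $s(f)$ is invertible. It is a \emph{local epimorphism} if its cokernel is null, that is, if $s(f)$ is an epimorphism of sheaves. Inclusions of covers and the units $M\to sM$ are local isomorphisms. By adjunction, $\Hom(-,F)$ inverts all local isomorphisms when $F$ is a sheaf.

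Submodules of sheaves are separated. So is the quotient module $G/F$ for sheaves $F\subseteq G$: by (B) the sequence of modules $0\to F\to G\to s(G/F)$ is exact, so $G/F$ embeds in a sheaf.

\subsection{Localizing hulls}
The following lemma belongs to classical torsion theory; compare \cite[Ch.~VI, \S\S 2--3]{Stenstrom}. We include a direct proof.

\begin{lemma}\label{lemhull}
Let $\hhh$ be a class of modules closed under subquotients. Every nonzero module in the smallest localizing subcategory containing $\hhh$ has a nonzero submodule in $\hhh$.
\end{lemma}

\begin{proof}
Let $\vvv$ be the class of modules all of whose nonzero subquotients have a nonzero submodule in $\hhh$. It contains $\hhh$, so it suffices to show that it is localizing. It is clearly closed under subquotients. A nonzero subquotient of an extension of $M''$ by $M'$ either contains a nonzero subquotient of $M'$ or is a subquotient of $M''$. Hence $\vvv$ is closed under extensions. A nonzero subquotient of a coproduct contains a nonzero cyclic submodule, which is a subquotient of a finite subcoproduct. Hence $\vvv$ is closed under coproducts.
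\end{proof}

\subsection{The tensor product topology}
Consider sites $(\AAA,\ttt_\AAA)$ and $(\BBB,\ttt_\BBB)$. We call modules over $\AAA\otimes\BBB$ \emph{bimodules}. For $M\in\Mod(\AAA)$ and $N\in\Mod(\BBB)$, the bimodule $M\otimes N$ sends $(A,B)$ to $M(A)\otimes N(B)$. Thus $h_A\otimes h_B=h_{(A,B)}$. For sieves $R\subseteq h_A$ and $S\subseteq h_B$, let $R\boxtimes S$ be the image of $R\otimes S$ in $h_{(A,B)}$.

\begin{definition}[{\cite[\S 2.4]{LRS}}]
The topology $\ttt_\AAA\boxtimes\ttt_\BBB$ is the smallest topology on $\AAA\otimes\BBB$ containing the sieves $R\boxtimes h_B$ and $h_A\boxtimes S$, for all objects $A,B$ and all covers $R\subseteq h_A$, $S\subseteq h_B$.
\end{definition}

A bimodule $F$ has a property \emph{in the first variable} if all the $\AAA$-modules $F(-,B)$ have it, and likewise for the second variable. Without such a qualification, the terms of \S\ref{parlin} refer to $\ttt_\AAA\boxtimes\ttt_\BBB$. Let $\hhh$ be the class of bimodules which are null in at least one of the two variables. It is closed under subquotients.

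\begin{lemma}\label{lemnull}
The null bimodules form the smallest localizing subcategory containing $\hhh$.
\end{lemma}

\begin{proof}
If $F$ is null in the first variable, then each $x\in F(A,B)$ is killed by the morphisms $r\otimes 1$ with $r$ in some cover $R$. These generate the cover $R\boxtimes h_B$, so $F$ is null. By symmetry, all of $\hhh$ is null.

Conversely, for a cover $R$, the bimodule $h_{(A,B)}/(R\boxtimes h_B)=(h_A/R)\otimes h_B$ lies in $\hhh$, because each $(h_A/R)\otimes\BBB(B',B)$ is a quotient of a coproduct of copies of $h_A/R$. The same holds for $h_A\boxtimes S$. By (A), the topology of any localizing subcategory containing $\hhh$ therefore contains $\ttt_\AAA\boxtimes\ttt_\BBB$, so that subcategory contains all null bimodules.
\end{proof}

\begin{corollary}\label{corzero}
A null bimodule which is separated in each variable is zero.
\end{corollary}

\begin{proof}
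It has no nonzero submodule in $\hhh$. Apply Lemmas \ref{lemhull} and \ref{lemnull}.
\end{proof}

\begin{lemma}\label{lemtensor}
If $f$ in $\Mod(\AAA)$ and $g$ in $\Mod(\BBB)$ are local isomorphisms (resp.\ local epimorphisms), then so is $f\otimes g$.
\end{lemma}

\begin{proof}
Factoring $f\otimes g=(1\otimes g)(f\otimes 1)$ and using symmetry, we may assume that $g$ is the identity of a module $N$. A free presentation of the $k$-module $N(B)$ exhibits $f\otimes N(B)$ as the map induced on cokernels by two coproducts of copies of $f$. As $s$ preserves colimits, $f\otimes N(B)$ is a local isomorphism (resp.\ a local epimorphism). So the kernel and cokernel (resp.\ the cokernel) of $f\otimes N$ lie in $\hhh$, and are null by Lemma \ref{lemnull}.
\end{proof}

\begin{proposition}\label{propsheaf}
A bimodule is a sheaf if and only if it is a sheaf in each variable.
\end{proposition}

\begin{proof}
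Let $F$ be a sheaf and $R\subseteq h_A$ a cover. By Lemma \ref{lemtensor}, $\Hom(-,F)$ inverts $R\otimes h_B\to h_A\otimes h_B$. The Yoneda lemma gives $\Hom(M\otimes h_B,F)=\Hom(M,F(-,B))$ naturally in $M$, so $F(-,B)$ is a sheaf. The second variable is symmetric.

Conversely, let $F$ be a sheaf in each variable and consider $u\colon F\to sF$. Its kernel is null and separated in each variable, hence zero by Corollary \ref{corzero}. By the first part, $u$ is then an inclusion of sheaves in each variable. So its cokernel, which is null, is also separated in each variable, hence zero.
\end{proof}

\begin{remark}
Replacing $\ttt_\BBB$ by the topology whose only covers are the $h_B$ gives the one-sided topology $\ttt_1$ of \cite{LRS}, and similarly for $\ttt_2$. Thus Proposition \ref{propsheaf} includes their formula
$$\Sh(\AAA\otimes\BBB,\ttt_\AAA\boxtimes\ttt_\BBB)=\Sh(\AAA\otimes\BBB,\ttt_1)\cap\Sh(\AAA\otimes\BBB,\ttt_2).$$
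\end{remark}

\section{Tensor product of Grothendieck categories}\label{pargroth}

For cocomplete categories $\ccc$, $\ddd$, $\xxx$, let $\Cocont(\ccc,\xxx)$ be the category of colimit preserving functors. Let $\Cocont(\ccc,\ddd;\xxx)$ be the category of bilinear functors $\ccc\times\ddd\to\xxx$ preserving colimits in each variable. The tensor product $\ccc\LP\ddd$ of locally presentable categories is characterized by equivalences
\begin{equation}\label{equniv}
\Cocont(\ccc\LP\ddd,\xxx)\simeq\Cocont(\ccc,\ddd;\xxx),
\end{equation}
natural in the cocomplete category $\xxx$; see \cite{Kelly}, \cite[Cor.~2.2.5]{CJF}. In this section we check \eqref{equniv} for the category \eqref{eqdef}.

\subsection{Cosheaves}
Let $\xxx$ be cocomplete. By \cite[Thm.~4.51]{Kelly}, restriction along $A\mapsto h_A$ is an equivalence from $\Cocont(\Mod(\AAA),\xxx)$ to the category of all functors $G\colon\AAA\to\xxx$. The extension $\hat G$ of $G$ satisfies
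\begin{equation}\label{eqadj}
\xxx(\hat GM,X)=\Hom(M,\xxx(G-,X)).
\end{equation}
If $\AAA$ is a site, we call $G$ a \emph{cosheaf} if $\hat G$ inverts the inclusions of covers. By \eqref{eqadj}, this means that $\xxx(G-,X)$ is a sheaf for every $X\in\xxx$. The next lemma is well known, and is stated in \cite[\S 5.4]{LRS}.

\begin{lemma}\label{lemcosheaf}
Restriction along $A\mapsto sh_A$ is an equivalence from $\Cocont(\Sh(\AAA,\ttt),\xxx)$ to the category of cosheaves $\AAA\to\xxx$.
\end{lemma}

\begin{proof}
Colimits of sheaves are sheafified colimits of modules. Hence composition with $s$ identifies $\Cocont(\Sh(\AAA,\ttt),\xxx)$ with the category of those $\hat G$ which invert local isomorphisms, the inverse being restriction to sheaves. For such a $\hat G$, the functor $G$ is a cosheaf. Conversely, if $G$ is a cosheaf, then \eqref{eqadj} shows that $\xxx(\hat G-,X)$ inverts local isomorphisms for all $X$, hence so does $\hat G$.
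\end{proof}

\subsection{The universal property}
Put $\ccc=\Sh(\AAA,\ttt_\AAA)$, $\ddd=\Sh(\BBB,\ttt_\BBB)$ and $\eee=\Sh(\AAA\otimes\BBB,\ttt_\AAA\boxtimes\ttt_\BBB)$. The functor $(M,N)\mapsto s(M\otimes N)$ on modules preserves colimits in each variable, and inverts local isomorphisms by Lemma \ref{lemtensor}. So its restriction
$$\pi\colon\ccc\times\ddd\lra\eee$$
preserves colimits in each variable, and $\pi(sh_A,sh_B)\cong sh_{(A,B)}$ naturally in $A$ and $B$.

\begin{theorem}\label{thmmain}
For every cocomplete category $\xxx$, composition with $\pi$ is an equivalence
$$\Cocont(\eee,\xxx)\lra\Cocont(\ccc,\ddd;\xxx).$$
\end{theorem}

\begin{proof}
Restrict both sides to sheafified representables; this is compatible with composition with $\pi$. By Lemma \ref{lemcosheaf}, the left hand side becomes the category of cosheaves $G\colon\AAA\otimes\BBB\to\xxx$.

The right hand side is $\Cocont(\ccc,\yyy)$, where $\yyy=\Cocont(\ddd,\xxx)$ is cocomplete with pointwise colimits. By Lemma \ref{lemcosheaf}, it becomes the category of cosheaves $\AAA\to\yyy$, and $\yyy$ is the category of cosheaves $\BBB\to\xxx$. The evaluations $\yyy\to\xxx$ at the objects $sh_B$ preserve colimits and jointly reflect isomorphisms. So a functor $\AAA\to\yyy$ is a cosheaf if and only if all its evaluations are. The right hand side thus becomes the category of functors $G\colon\AAA\otimes\BBB\to\xxx$ which are cosheaves in each variable.

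The two conditions on $G$ coincide, by Proposition \ref{propsheaf} applied to the bimodules $\xxx(G-,X)$.
\end{proof}

\begin{corollary}\label{cormain}
Let $\ccc$ and $\ddd$ be Grothendieck categories. For any sites with $\ccc\simeq\Sh(\AAA,\ttt_\AAA)$ and $\ddd\simeq\Sh(\BBB,\ttt_\BBB)$, we have
$$\Sh(\AAA\otimes\BBB,\ttt_\AAA\boxtimes\ttt_\BBB)\simeq\ccc\LP\ddd.$$
In particular, the left hand side is independent of the sites up to equivalence, and $\ccc\LP\ddd$ is a Grothendieck category.
\end{corollary}

\begin{proof}
By Theorem \ref{thmmain}, the left hand side has the universal property \eqref{equniv}, which involves only $\ccc$ and $\ddd$. It is a Grothendieck category by (B), and suitable sites exist by the Gabriel--Popescu theorem.
\end{proof}

\section{Functoriality of the tensor product of linear sites}\label{parfun}

In this section we express the LC condition in terms of null modules. Its stability under tensor product then follows from \S\ref{parsites}.

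\subsection{LC functors}
Let $\phi\colon\AAA\to\CCC$ be a functor between sites. Restriction $\phi^*\colon\Mod(\CCC)\to\Mod(\AAA)$ is exact and preserves colimits, and $\phi$ induces morphisms $\eta_A\colon h_A\to\phi^*h_{\phi A}$. For a sieve $R$ on $A$, let $\phi R$ be the sieve on $\phi A$ generated by the $\phi(r)$ with $r\in R$. The conditions of \cite[Def.~3.4]{LRS} are:
\begin{itemize}
\item[(G)] every $C\in\CCC$ has a cover generated by morphisms $\phi A_i\to C$;
\item[(F)] for every $c\colon\phi A'\to\phi A$, the morphisms $a$ with $c\,\phi(a)$ in the image of $\eta_A$ form a cover of $A'$;
\item[(FF)] for every $f\colon A'\to A$ with $\phi(f)=0$, the morphisms $a$ with $fa=0$ form a cover of $A'$;
\item[(LC)] (G), (F) and (FF) hold, and a sieve $R$ is a cover if and only if $\phi R$ is.
\end{itemize}
Thus (F) says that every $\eta_A$ is a local epimorphism, and (F) together with (FF) says that every $\eta_A$ is a local isomorphism. We add one more condition:
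\begin{itemize}
\item[(N)] a $\CCC$-module $M$ is null if and only if $\phi^*M$ is null.
\end{itemize}

\begin{lemma}\label{lemLC}
Suppose that every $\eta_A$ is a local isomorphism. Then \textup{(LC)} is equivalent to \textup{(N)}.
\end{lemma}

\begin{proof}
Assume (N). If $S$ is the sieve generated by all morphisms $\phi A\to C$, then $\phi^*(h_C/S)=0$. So $S$ is a cover, and (G) holds. For a sieve $R\subseteq h_A$ with elements $r\colon A_r\to A$, the modules $h_A/R$ and $\phi^*(h_{\phi A}/\phi R)$ are the cokernels of
$$\bigoplus_r h_{A_r}\lra h_A\qquad\text{and}\qquad\bigoplus_r\phi^*h_{\phi A_r}\lra\phi^*h_{\phi A}.$$
The maps $\eta$ therefore induce a local isomorphism between them. By (N) and (A), $R$ is a cover if and only if $\phi R$ is.

Assume (LC). For $x\in M(\phi A)$, let $S$ be its annihilator in $M$ and $R=\{r\mid\phi(r)\in S\}$ its annihilator in $\phi^*M$, so that $\phi R\subseteq S$. If $\phi^*M$ is null, then $R$, $\phi R$ and $S$ are covers. Hence the submodule $M_0$ generated by all such $x$ is null. Since $M/M_0$ is null by (G), $M$ is null.

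If instead $M$ is null, then $S$ is a cover. The module $\phi^*(S/\phi R)$ is null by (F), because $c\in S$ and $c\,\phi(a)=\phi(f)$ force $f\in R$. By the implication just proved, $S/\phi R$ is null, and hence so is $h_{\phi A}/\phi R$. Thus $\phi R$ and $R$ are covers, and $\phi^*M$ is null.
\end{proof}

\subsection{Tensor product of LC functors}
The following is \cite[Prop.~3.14]{LRS}.

\begin{proposition}\label{propLC}
If functors $\phi\colon\AAA\to\CCC$ and $\psi\colon\BBB\to\DDD$ between sites satisfy \textup{(G)} (resp.\ \textup{(F)}, resp.\ \textup{(F)} and \textup{(FF)}, resp.\ \textup{(LC)}), then so does $\chi=\phi\otimes\psi$ for the tensor product topologies.
\end{proposition}

\begin{proof}
A family $C_i\to C$ generates a cover exactly when $\bigoplus_i h_{C_i}\to h_C$ is a local epimorphism, and $\eta_{(A,B)}=\eta_A\otimes\eta_B$. So the first three claims are cases of Lemma \ref{lemtensor}. For the last one, Lemma \ref{lemLC} gives (N) for $\phi$ and $\psi$, and reduces us to proving (N) for $\chi$.

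The bimodules $M$ with $\chi^*M$ null form a localizing subcategory. It contains those which are null in one variable, by (N) for $\phi$ and $\psi$. By Lemma \ref{lemnull}, it contains all null bimodules.

Conversely, suppose that $\chi^*M$ is null and put $F=sM$. By the previous paragraph, $\chi^*M\to\chi^*F$ has null cokernel, so $\chi^*F$ is null. By Proposition \ref{propsheaf}, $F$ is separated in each variable. So is $\chi^*F$, since $\phi$ and $\psi$ send covers to covers. Hence $\chi^*F=0$ by Corollary \ref{corzero}. By (N) for $\phi$, each separated module $F(-,\psi B)$ is null, hence zero. By (N) for $\psi$, each $F(C,-)$ is then zero for the same reason. Thus $sM=0$ and $M$ is null.
\end{proof}

\section{Relation with other proofs}\label{parrel}

\subsection{The original proof}
In \cite{LRS}, statement (i) is reached by comparing three lattices and describing suprema of localizing subcategories through transfinite filtrations. Independence of the sites is deduced from (iii) by means of roofs of LC functors. Then \eqref{eqmain} is obtained from the theory of locally $\alpha$-presentable categories. The shorter route through the universal property sketched in \cite[\S 5.4]{LRS}, which is our \S\ref{pargroth}, still requires (i) and leaves (iii) aside. Here (i) and (iii) both come from Corollary \ref{corzero} and Lemma \ref{lemtensor}, with no explicit description of the covers of $\ttt_\AAA\boxtimes\ttt_\BBB$.

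Lemma \ref{lemLC} is related to Ramos Gonz\'alez's description of LC functors as the continuous and cocontinuous functors satisfying (G), (F) and (FF) \cite[\S 2]{RG}. For results of this kind over sets, see \cite{Caramello}.

\subsection{Sheafifying one variable at a time}
For categories of left exact functors, L\'opez Franco \cite[Cor.~15]{LF} gives a short proof that the tensor product is again abelian. His proof uses that the sheaf condition is given by finite limits, so that it survives sheafification in the other variable. It is noted in \cite[\S 5.4]{LRS} that the general case can be treated along similar lines, but this step cannot be kept as it stands.

Indeed, take $k=\Z$ and $\AAA=\Z$ with the nonzero ideals as covers, so that $s=\Q\otimes-$. Let $\BBB$ be the linearized site of open subsets of the discrete space $\N$. The bimodule $U\mapsto\Z^U$ is a sheaf in the second variable. Its sheafification in the first variable, $U\mapsto\Q\otimes\Z^U$, is not, because $\Q\otimes\Z^{\N}\to\Q^{\N}$ is not surjective. The proof of Proposition \ref{propsheaf} needs no such compatibility.

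\subsection{Intersections of localizations}
The principle behind (i), that an intersection of left exact localizations is again one, is not new. For Grothendieck topologies it goes back to \cite[Exp.~II, \S 2]{SGA4}, and it is studied for general categories by Borceux and Kelly \cite{BK}. For modules it can also be derived from the description of torsion theories by injective hulls \cite{Stenstrom}. Lurie proves that the tensor product preserves Grothendieck abelian categories within his theory of Grothendieck prestable $\infty$-categories \cite[App.~C]{SAG}. We claim no novelty for this principle, nor for Lemmas \ref{lemhull} and \ref{lemcosheaf}. What the present paper adds is the reduction of all of (i)--(iii) to the two facts in \S\ref{parsites}. Given the standard theory of one site, this reduction uses no transfinite construction, injective object, $\mathrm{Ext}$ group or presentability rank.

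\end{document}
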